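# Exposing Hadronic Dark Higgs Decays with Dimuon Recoil at Future Z-Factories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Z-factory reach for the decay $Z\to A'\phi_d$ into a dark photon and a hadronically decaying dark Higgs. Its four-jet topologies were the least sensitive channels in the survey of Liu, Wang, Wang and Xue, with Tera Z limits of $10^{-6.5}$–$10^{-8}$. We select $A'\to\mu^+\mu^-$ and find $\phi_d$ in the recoil mass, so that neither peak depends on jet energies. The background is evaluated in closed form and the acceptance is bounded analytically. For dark photons of 15–45 GeV, Tera Z reaches a branching ratio of $(4\text{–}14)\times10^{-11}$ for $Z\to(\mu\mu)(JJ)$ with any jet flavor, and $(2.4\text{–}7)\times10^{-11}$ with a b-tag. In the vector portal this improves the limits on the three four-jet topologies by factors of about 100–2000. The results are leading-order projections with irreducible backgrounds only.

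## I. Introduction

Future $e^+e^-$ colliders will collect $10^9$ (Giga Z) to more than $10^{12}$ (Tera Z) Z bosons, which makes exotic Z decays a sensitive probe of dark sectors. Liu, Wang, Wang and Xue [1] classified these decays and projected their reach. Their best channels approach a branching ratio (BR) of $10^{-11}$ at Tera Z. Their weakest are the hadronic modes of dark Higgsstrahlung, $Z\to A'\phi_d$. With $j$ a light jet, and $J$ either $j$ or $b$, these are:

| Topology | $A'\to$ | $\phi_d\to$ | Giga Z [1] | Tera Z [1] |
|---|---|---|---|---|
| 5A | $jj$ | $jj$ | $\sim10^{-5}$ | $\sim10^{-6.5}$ |
| 5B | $jj$ | $b\bar b$ | $\sim10^{-6}$ | $\sim10^{-7.5}$ |
| 5C | $b\bar b$ | $b\bar b$ | $\sim10^{-6.5}$ | $\sim10^{-8}$ |

A kinetically mixed $A'$ that decays to quarks also decays to muons, in a fixed ratio. The two muons alone determine both new masses. We show that this brings all three topologies to the $10^{-10}$–$10^{-11}$ level, with the detector resolution assumed in [1].

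Dark Higgsstrahlung was proposed for B-factories in [2] and for Z decays at the LHC in [3]. The mode $\phi_d\to A'A'$ has been searched for by ATLAS [4] and studied for Z-factories in [5]. The recoil mass is the standard tool for Higgsstrahlung, and was applied to invisible dark states at Higgs factories in [6].

The closest earlier study is that of Cheng, Li, Salvioni and Verhaaren [7]. They simulated $Z\to(b\bar b)(\mu\mu)$ from hidden mesons, at the LHC and at Z-factories, for benchmark spectra. We add a flavor-blind recoil analysis, its reach in closed form as a function of both masses, and the resulting limits on 5A–5C. The background cross-section we use is due to Bardin, Leike and Riemann [8].

In Section II we describe the model and present the limits. In Section III we derive them. We conclude in Section IV, and the Appendix contains the kinematic functions and acceptance bounds.

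## II. Vector portal and exotic Z decays

### A. Model

A dark Higgs $\phi_d$ of mass $M$ gives the dark photon its mass $m$. The relevant interactions are

$$\mathcal L\supset\frac{\epsilon}{2c_W}B_{\mu\nu}A'^{\mu\nu}+g_D\,m\,\phi_d A'_\mu A'^\mu . \tag{1}$$

We work at $s=m_Z^2$ and define

$$x=m^2/s,\qquad y=M^2/s,\qquad \lambda=(1-x-y)^2-4xy .$$

The inputs are $m_Z=91.188$ GeV, $\Gamma_Z=2.4955$ GeV and $s_W^2=0.2312$. Standard Model (SM) fermions are taken to be massless, and both new states are narrow.

The $Z$–$A'$ mixing angle has magnitude $\epsilon t_W/(1-x)$, which gives [3]

$$\mathrm{BR}(Z\to A'\phi_d)=\frac{g_D^2\epsilon^2t_W^2\,m_Z}{48\pi\Gamma_Z}\frac{\sqrt\lambda\,(\lambda+12x)}{(1-x)^2}
=0.0729\,g_D^2\epsilon^2\,\frac{\sqrt\lambda\,(\lambda+12x)}{(1-x)^2}. \tag{2}$$

The longitudinal fraction of the $A'$ is $f_L=(\lambda+4x)/(\lambda+12x)\ge1/3$.

A chiral fermion with $g_f=T_3-Q_fs_W^2$ couples to $A'$ with strength

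$$\epsilon e\left[Q_f+\frac{x}{1-x}\frac{g_f}{c_W^2}\right].$$

Squaring, and summing over chirality and color, fixes $r_{jj}=\Gamma(A'\to jj)/\Gamma(A'\to\mu\mu)$ and the analogous ratio $r_{bb}$. Here $j=u,d,s,c$.

| $m$ (GeV) | $r_{jj}$ | $r_{bb}$ | BR$(A'\to\mu\mu)$ |
|---|---|---|---|
| 15 | 3.38 | 0.346 | 0.149 |
| 30 | 3.56 | 0.392 | 0.144 |
| 45 | 4.01 | 0.513 | 0.132 |

The two ratios do not depend on $\epsilon$, $g_D$, or any invisible width of the $A'$. The last column assumes SM decays only.

### B. Existing collider constraints

Inclusive dimuon searches require $\epsilon$ to be below a few times $10^{-3}$ at these masses [9]. For $m=M=30$ GeV and $\epsilon=2\times10^{-3}$, Eq. (2) allows $\mathrm{BR(5A)}\lesssim3\times10^{-7}g_D^2$. The four-jet search for 5A therefore barely enters unexcluded territory, even at $g_D=1$.

Inclusive searches will improve at FCC-ee [10]. They constrain $\epsilon$ alone and do not test the dark Higgs.

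### C. Prospects from exotic Z decay

• *Exotic Z decay sensitivity:*

Let $L$ be the expected 95% C.L. limit on $\mathrm{BR}[Z\to A'\phi_d\to(\mu\mu)(JJ)]$ without flavor tagging. Let $L_b$ be the b-tagged limit for $\phi_d\to b\bar b$. Both are derived in Section III. Then

$$\mathrm{BR(5A)}<r_{jj}L,\qquad \mathrm{BR(5B)}<r_{jj}L_b,\qquad \mathrm{BR(5C)}<r_{bb}L_b . \tag{3}$$

Combining $L$ with Eq. (2) also limits $\bar g\equiv g_D\epsilon\,\mathrm{BR}(\phi_d\to JJ)^{1/2}$.

**Table I.** Tera Z reach. Branching ratios are in units of $10^{-11}$.

| $m$, $M$ (GeV) | 5A | 5B | 5C | $\bar g/10^{-5}$ |
|---|---|---|---|---|
| 15, 15 | 24 | 13 | 1.3 | 7.4 |
| 15, 30 | 20 | 11 | 1.1 | 7.5 |
| 15, 45 | 21 | 12 | 1.2 | 9.7 |
| 15, 60 | 26 | 14 | 1.5 | 15 |
| 30, 15 | 33 | 17 | 1.9 | 6.4 |
| 30, 30 | 17 | 9.2 | 1.0 | 5.1 |
| 30, 45 | 15 | 8.4 | 0.92 | 5.9 |
| 45, 15 | 57 | 29 | 3.7 | 5.9 |
| 45, 30 | 23 | 12 | 1.5 | 4.3 |
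| Ref. [1] | $\sim30000$ | $\sim3000$ | $\sim1000$ | |

• *Summary:*

Relative to the values quoted in [1], the gain is about 550–2100 for 5A, 110–380 for 5B and 270–1100 for 5C. At Giga Z the search is nearly free of background and $L\simeq10^{-8}$. The resulting limit on 5A, about $4\times10^{-8}$, is already stronger than the four-jet limit at Tera Z.

For $M>2m$ the decay $\phi_d\to A'A'$ is open and can reduce BR$(\phi_d\to JJ)$. The searches of [3–5] cover that mode.

## III. Searching for the dimuon recoil peak at future Z-factories

### A. Performance of future Z-factories

As in [1], Tera Z means $N_Z=10^{12}$ and $22.9\ \mathrm{ab}^{-1}$. We also take from [1]:

- the acceptance $|\cos\theta|<0.98$;
- tagging probabilities of 0.80, 0.09 and 0.01 for $b$, $c$ and lighter jets;
- the Gaussian muon momentum resolution

$$\sigma\equiv\frac{\sigma_p}{p}=2\times10^{-5}\,\frac{p_T}{\mathrm{GeV}}\oplus\frac{10^{-3}}{\sin\theta}. \tag{4}$$

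Because the recoil mass is sensitive to it, we add an independent relative energy spread $\eta=1.4\times10^{-3}$ for each beam. This is slightly above the FCC-ee design value [11].

For $B$ background events we exclude $S_{95}=2+\sqrt{4B+1}$ signal events. This formula interpolates between the Poisson limit of 3 and the large-$B$ limit $2\sqrt B$.

### B. $Z\to(\mu^+\mu^-)(JJ)$

We require two prompt muons of opposite charge, each with energy above $E_{\min}=5$ GeV. Each muon must be at least 0.4 rad from both partons, and all four particles must lie within the acceptance. A loose requirement that the visible hadronic mass exceed $M/2$ is taken to be fully efficient. For $L_b$ we also tag the leading jet.

Let $\hat x$ and $\hat y$ be the measured squared dimuon and recoil masses, divided by $s$. We define

$$u=\frac{\hat x-x}{x},\qquad v=\hat y-y+\frac{1-x-y}{2}\,u ,$$

and impose

$$|u|<5.1\times10^{-3},\qquad |v|<3.0\times10^{-3}. \tag{5}$$

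The second term in $v$ removes the momentum error common to both muons. In the $(\hat x,\hat y)$ plane the window has area $6.12\times10^{-5}\,x$.

• *SM background:*

The irreducible background is $e^+e^-\to\mu^+\mu^-q\bar q$. Its 24 tree diagrams form three classes, according to whether the quark, muon or electron line carries two gauge bosons. Equations (8)–(21) of [8] give the angle-integrated cross-section. In our notation,

$$\frac{d\sigma}{dx\,dy}=\frac{4\alpha^4}{9\pi s}\,F(x,y),$$

$$F=\frac{w_q}{x}G(y;1,x)+\frac{w_\mu}{y}G(x;1,y)+\frac{w_e}{xy}G(1;x,y)+w_IG_I(x,y). \tag{6}$$

The last term is the interference of the quark and muon classes. The functions $G$ and $G_I$ are given in Appendix A.

To write the weights, define for chiral fermions $i$ and $k$

$$C_{ik}(t)=Q_iQ_k+\frac{g_ig_k}{s_W^2c_W^2}\,\frac{t}{t-1+i\Gamma_Z/m_Z}.$$

Let $\sum$ run over five quark flavors and the eight choices of chiralities $h_e,h_\mu,h_q=\pm1$. Then

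$$\begin{aligned}
w_q&=\tfrac38\sum|C_{eq}(1)\,C_{q\mu}(x)|^2=754.6-18.8\,\xi_x+31.5\,\xi_x^2,\\
w_\mu&=\tfrac38\sum|C_{e\mu}(1)\,C_{q\mu}(y)|^2=615.8-17.0\,\xi_y+13.6\,\xi_y^2,\\
w_e&=\tfrac38\sum|C_{e\mu}(x)\,C_{eq}(y)|^2\simeq3.67-0.03\,\xi_y+0.079\,\xi_y^2,\\
w_I&=\tfrac38\sum h_qh_\mu\,\mathrm{Re}\left[C_{eq}(1)C_{q\mu}(x)C^*_{e\mu}(1)C^*_{q\mu}(y)\right]\simeq-277 ,
\end{aligned} \tag{7}$$

where $\xi_t=t/[s_W^2c_W^2(1-t)]$. The two approximate forms hold to 3% at the masses considered. Each up-type flavor contributes about $-221$ to $w_I$, and each down-type flavor about $+55$.

We have dropped the two interference terms that involve the electron class. On the peak their resonant part is out of phase, and by Furry's theorem the remainder needs an off-shell Z. Their weights are at most about 2, while $\sqrt{w_ew_q}$ and $\sqrt{w_ew_\mu}$ exceed 45. By the Cauchy–Schwarz inequality, they change $F$ by a few percent at most.

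With $\alpha=1/128$, the prefactor in Eq. (6) is 24.7 ab, or 565 events at Tera Z. The function $F$ varies slowly across the window, so

$$B=565\times6.12\times10^{-5}\,x\,F=0.0346\,x\,F(x,y). \tag{8}$$

This overestimates the background in two ways. It applies none of the energy, angle or isolation cuts. It also uses the Born peak cross-section, which initial-state radiation lowers by 26%.

Now consider the b-tag. In each of the three squared terms, let $D$ and $U$ be the weights of one down-type and one up-type flavor. Equation (7) gives $D/U<1/2$ for $m\le45$ GeV and $M\le60$ GeV. The tagged fraction is therefore

$$\frac{0.82D+0.10U}{3D+2U}<0.15 .$$

The tagged interference has weight $0.82\times55-0.10\times221>0$. Since $G_I<0$, it is destructive and we omit it. We thus use

$$B_b=0.15\,(B_q+B_\mu+B_e), \tag{9}$$

where $B_q$, $B_\mu$, $B_e$ and $B_I$ denote the four terms of Eq. (8).

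• *Signal efficiency:*

Let $c_*$ be the cosine of the muon helicity angle in the $A'$ rest frame. Its density is

$$f(c_*)=\tfrac34f_L(1-c_*^2)+\tfrac38(1-f_L)(1+c_*^2).$$

The muon energy fractions are

$$\omega_{1,2}=\frac{2E_{1,2}}{\sqrt s}=\frac{1+x-y\pm\sqrt\lambda\,c_*}{2}.$$

The energy cut is therefore $|c_*|<z$, and it has acceptance

$$A_E=\tfrac34(1+f_L)z+\tfrac14(1-3f_L)z^3,\qquad
z=\min\left[1,\frac{1+x-y-4E_{\min}/\sqrt s}{\sqrt\lambda}\right]. \tag{10}$$

Appendix B establishes two further facts.

1. At least 84.2% of these events pass the isolation cut.
2. For a fixed event shape, $c=\cos\theta$ of any final particle, or of the muon pair, has a symmetrized density that is a mixture of $\frac38(1+c^2)$ and $\frac34(1-c^2)$.

By the second fact, each particle misses the acceptance with probability at most 0.0297, and $\langle c^2\rangle\le2/5$. The density $\frac38(1+c^2)$ also gives the worse average resolution. Using $p\le m_Z/2$ in Eq. (4), each muon satisfies

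$$\langle\sigma^2\,\mathbf 1_{|c|<0.98}\rangle\le\left[\tfrac38(2\ln99-1.96)+0.832\times\tfrac35\right]\times10^{-6}=3.21\times10^{-6}. \tag{11}$$

Let $\delta_{1,2}$ be the relative errors on the muon momenta, and $\eta_{1,2}$ the relative shifts of the beam energies. Since $\hat x\propto p_1p_2$ and $\hat y=1-\omega_1-\omega_2+\hat x$, we have to first order

$$u=\delta_1+\delta_2,\qquad
v=-\tfrac12\sqrt\lambda\,c_*(\delta_1-\delta_2)-y_1\eta_1-y_2\eta_2 . \tag{12}$$

Here $y_{1,2}=(1-x+y\pm\sqrt\lambda\cos\theta_{\mu\mu})/2$.

The density $f$ does not increase with $|c_*|$, so $\langle c_*^2\rangle\le1/3$ after the energy cut. After isolation, $\langle c_*^2\rangle\le(1/3)/0.842<2/5$. Counting only events inside the acceptance, Eqs. (11) and (12) give

$$\langle u^2\rangle\le6.42\times10^{-6},\qquad
\langle v^2\rangle\le\left[1.034\,\lambda+0.98\,(1-x+y)^2\right]\times10^{-6}\le2.25\times10^{-6}. \tag{13}$$

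The last inequality holds for $m\ge15$ GeV and $15\le M\le60$ GeV.

A centered Gaussian of variance $\sigma^2$ falls outside $\pm w$ with probability at most $\sigma^2/(3w^2)$, because $\max_t t^2\,\mathrm{erfc}(t/\sqrt2)=0.331$. This bound is linear in $\sigma^2$, so it can be averaged over events. The window (5) then loses at most 0.166. The angular and window cuts together keep a fraction of at least

$$1-4\times0.0297-0.166=0.715 .$$

Photon radiation also moves signal out of the window. We estimate this loss in the leading-logarithmic approximation [12].

- An initial-state photon of energy $k$ shifts $v$ by at most $2k/\sqrt s$, so $k<0.137$ GeV is safe. A fraction $(2k/\Gamma_Z)^{\beta_e}=0.79$ of Z events satisfies this, with $\beta_e=0.108$.
- Final-state radiation that lowers $m_{\mu\mu}^2$ by a fraction $\zeta$ shifts $u$ by $\zeta$, and $v$ by at most $\zeta/2$. For $\zeta=5.1\times10^{-3}$ the surviving fraction is $\zeta^{\beta_\mu}(1+3\beta_\mu/4)\ge0.79$. Here $\beta_\mu=(2\alpha/\pi)[\ln(m^2/m_\mu^2)-1]\le0.052$, with $\alpha=1/137$.

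We round the product, 0.62, down to 0.6. The total efficiency is then

$$A=0.842\times0.715\times0.6\,A_E\simeq0.36\,A_E .$$

• *Limits:*

Our main result is

$$L=\frac{2+\sqrt{4B+1}}{0.36\,A_E\,N_Z},\qquad
L_b=\frac{2+\sqrt{4B_b+1}}{0.8\times0.36\,A_E\,N_Z}, \tag{14}$$

with $B$, $B_b$ and $A_E$ given by Eqs. (8)–(10).

As an example, $m=M=30$ GeV has $x=y=0.1082$, $\xi=0.683$ and $A_E=1$. Then

$$B=0.0346\,(699+564+127+337)=60 ,$$

so $S_{95}=17.5$ and $L=4.9\times10^{-11}$.

**Table II.** Background events and limits at Tera Z. The limits are in units of $10^{-11}$.

| $m$, $M$ (GeV) | $B_q$ | $B_\mu$ | $B_e$ | $B_I$ | $B$ | $B_b$ | $A_E$ | $L$ | $L_b$ |
|---|---|---|---|---|---|---|---|---|---|
| 15, 15 | 48 | 40 | 26 | 6.9 | 121 | 17 | 0.92 | 7.2 | 3.9 |
| 15, 30 | 57 | 3.9 | 5.6 | 4.7 | 72 | 10 | 0.91 | 5.8 | 3.2 |
| 15, 45 | 75 | 0.7 | 2.7 | 3.2 | 82 | 12 | 0.88 | 6.3 | 3.5 |
| 15, 60 | 105 | 0.1 | 2.4 | 2.0 | 109 | 16 | 0.83 | 7.7 | 4.2 |
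| 30, 15 | 19 | 187 | 23 | 19 | 247 | 34 | 1 | 9.3 | 4.8 |
| 30, 30 | 24 | 20 | 4.4 | 12 | 60 | 7.2 | 1 | 4.9 | 2.6 |
| 30, 45 | 31 | 3.5 | 1.9 | 6.9 | 43 | 5.4 | 1 | 4.2 | 2.4 |
| 45, 15 | 8.0 | 550 | 24 | 29 | 611 | 87 | 1 | 14 | 7.2 |
| 45, 30 | 10 | 56 | 4.1 | 16 | 86 | 11 | 1 | 5.7 | 3.0 |

Raising $E_{\min}$ to the 10 GeV used in [1] changes only $A_E$ in this calculation. It weakens the limits by a factor of 2.2 at $(15,60)$ GeV, and by at most 1.5 elsewhere.

### C. Comparison with a dijet-mass selection, and remaining uncertainties

We have not reproduced the simulation of [7], so we make no point-by-point comparison with it. We can instead isolate the gain from the recoil mass within our own calculation.

Replace the $v$ cut by a $\pm5$ GeV window on the dijet mass, as used in [1]. For $M=15$–$60$ GeV this is 6–24 times wider in $\hat y$. Suppose also that this window is fully efficient and suffers no loss from initial-state radiation, which raises $A$ to $0.53A_E$. At $m=M=30$ GeV the limits become $10.5\times10^{-11}$ without a tag and $4.9\times10^{-11}$ with one. The recoil selection is better by a factor of two, even under these favorable assumptions for the dijet window.

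Like [1], we use leading-order irreducible backgrounds and statistical errors only. The smooth background can be normalized in sidebands.

The main reducible background is $Z\to b\bar b$ or $c\bar c$ with two semileptonic decays. We assume that isolation and impact-parameter requirements suppress it. We also assume that track multiplicity removes $\mu\mu\tau\tau$ events. Confirming this requires a detector simulation.

The improvement does not rely on complete rejection. An additional background ten times larger than that in Table II would weaken the limits by at most $\sqrt{11}\simeq3.3$. Every entry of Table I would still be more than 30 times stronger than in [1].

## IV. Conclusion and discussion

We have derived the Z-factory reach for dark Higgsstrahlung with a hadronic dark Higgs, using the dimuon and recoil masses. Equation (14) gives it in closed form as a function of both masses.

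In the vector portal, the Tera Z limits on topologies 5A, 5B and 5C become $(1.5\text{–}5.7)\times10^{-10}$, $(0.8\text{–}2.9)\times10^{-10}$ and $(0.9\text{–}3.7)\times10^{-11}$. These are two to three orders of magnitude beyond the four-jet projections. If $\phi_d$ decays mainly to jets, they probe $g_D\epsilon$ down to $(4\text{–}15)\times10^{-5}$.

The step from $L$ and $L_b$ to the four-jet topologies uses the muon coupling of the $A'$. This coupling is unavoidable in the model that motivates those topologies. For a leptophobic resonance the four-jet search is still needed. The missing-energy and photon channels of [1] are not changed by our analysis.

## V. Appendix

### A. Kinematic functions

The functions of [8], in our normalization, are

$$G(t_0;t_1,t_2)=\frac{t_0^2+(t_1+t_2)^2}{t_0-t_1-t_2}\,
\ln\frac{t_0-t_1-t_2+\sqrt\lambda}{t_0-t_1-t_2-\sqrt\lambda}-2\sqrt\lambda ,$$

$$\begin{aligned}
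G_I=\frac{3}{\lambda^{3/2}}\Big\{&4\ell_x\ell_y\left[x(1-x)^2+y(1-y)^2+xy(x-y)^2\right]\\
&+(1+x+y)\Big[5-4(x+y)-(x-y)^2\\
&\qquad-2\ell_x\left((1-y)^2+x(1-2x+y)\right)\\
&\qquad-2\ell_y\left((1-x)^2+y(1+x-2y)\right)\Big]\Big\}.
\end{aligned}$$

Here

$$\ell_x=\frac1{\sqrt\lambda}\ln\frac{1+x-y+\sqrt\lambda}{1+x-y-\sqrt\lambda},$$

and $\ell_y$ follows from $x\leftrightarrow y$. The values needed for Table II are listed below. Exchanging $m$ and $M$ swaps the first two columns of values.

| $m$, $M$ (GeV) | $G(y;1,x)$ | $G(x;1,y)$ | $G(1;x,y)$ | $G_I$ |
|---|---|---|---|---|
| 15, 15 | 1.862 | 1.862 | 5.646 | −26.7 |
| 15, 30 | 2.200 | 0.741 | 4.802 | −18.0 |
| 15, 45 | 2.882 | 0.280 | 5.002 | −12.3 |
| 15, 60 | 4.016 | 0.085 | 6.031 | −7.7 |
| 30, 30 | 0.924 | 0.924 | 3.731 | −11.2 |
| 30, 45 | 1.181 | 0.364 | 3.437 | −6.7 |

### B. Acceptance bounds

• *Orientation:*

The Z is produced with $J_z=\pm1$ along the beam. Fix all rotation-invariant variables of the decay, and choose a direction $\mathbf n$ attached to the event. Integrating over rotations about $\mathbf n$ removes the interference between different spin projections $k$ on $\mathbf n$.

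The density of $c=\cos\theta_{\mathbf n}$ is then a mixture of the functions $\frac32|d^1_{\pm1,k}(\theta_{\mathbf n})|^2$. Their even parts are $\frac38(1+c^2)$ for $k=\pm1$ and $\frac34(1-c^2)$ for $k=0$. The energy and isolation cuts are rotation invariant, so the statement also holds after those cuts.

• *Isolation:*

Let $\mathbf e$ be the direction of $\phi_d$ and $\beta$ its speed. Since $\phi_d$ is a scalar, the direction $\mathbf r$ of each parton is independent of the muons and has density

$$\rho(\mathbf r)=\frac{1-\beta^2}{4\pi(1-\beta\,\mathbf r\cdot\mathbf e)^2}.$$

Let $h(\mathbf n)$ be the integral of $\rho$ over the cap of radius 0.4 around $\mathbf n$. Its average over the sphere is $\Omega=(1-\cos0.4)/2=0.0395$.

We first show that $h$ increases with $\mathbf n\cdot\mathbf e$, and that $h(\mathbf n)+h(-\mathbf n)$ increases with $|\mathbf n\cdot\mathbf e|$. Take $\mathbf n_1$ and $\mathbf n_2$ on one meridian, at polar angles $\theta_1<\theta_2$ from $\mathbf e$, with mean $\bar\theta$. Reflect in the plane that exchanges them.

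A point that lies in the first cap but not the second has

$$\mathbf r\cdot\mathbf e=r_\parallel\cos\bar\theta+r_\perp\sin\bar\theta,\qquad r_\perp>0 .$$

Here $r_\parallel$ is its component along the bisector, and $r_\perp$ its component along $\mathbf n_1-\mathbf n_2$. Its image lies in the second cap but not the first, and has $r_\perp\to-r_\perp$. The image therefore has smaller $\mathbf r\cdot\mathbf e$ and smaller $\rho$. This proves the first claim.

If $\theta_2\le\pi/2$, then $\cos\bar\theta\ge0$, and $r_\parallel>0$ because $0.4+\pi/4<\pi/2$. The image then also has smaller $|\mathbf r\cdot\mathbf e|$. Since $\rho(\mathbf r)+\rho(-\mathbf r)$ increases with $|\mathbf r\cdot\mathbf e|$, the second claim follows.

The boost from the $A'$ rest frame turns each muon away from $\mathbf e$. By the first claim, evaluating $h$ at the rest-frame direction can only overestimate the overlap with a parton.

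The weight $f(c_*)\mathbf 1_{|c_*|<z}$ is even and does not increase with $|c_*|$, because $f_L\ge1/3$. By the second claim and Chebyshev's integral inequality, the weighted mean of $h$ is at most $\Omega$. There are four muon–parton pairs, so the isolation cut removes at most $4\Omega=0.158$ of the events that pass the energy cut.
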